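\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bX}{{\mathbb X}}
\newcommand{\bY}{{\mathbb Y}}
\newcommand{\tX}{\widetilde{\mathbb X}}
\newcommand{\tY}{\widetilde{\mathbb Y}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ro}{\mathrm{o}}
\newcommand{\oC}{\overline{C}}
\newcommand{\Kur}{\operatorname{Kur}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\ori}{\operatorname{or}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\colim}{\operatorname*{colim}}
\def\co{\colon\thinspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
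\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Virtual counts from singular chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Abouzaid's theorem that Kuranishi presentations admit a symmetric multiplicative theory of virtual counts over any field of characteristic $0$. In each chart we replace the equation $\fs(x)=0$ by $\fs(x)=Te$, where $e$ ranges over a fixed vector space and $T$ over linear maps from this space to the obstruction space. Singular chains on the resulting spaces are strictly functorial and multiplicative, and carry an evaluation map given by a determinant. The counts are its values on fundamental chains, which are chosen inductively as for manifolds with corners.
\end{abstract}

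\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When the moduli spaces of a Floer theory are manifolds with corners, one can choose singular fundamental chains for them one at a time, using the product of earlier choices on each boundary face. The identities of the theory follow by counting points. A virtual technique has to reproduce this procedure when the moduli spaces are only known to be, locally, quotients of zero sets of sections.

Fukaya and Ono \cite{FO} did so by perturbing the sections, and this approach is developed for systems of smooth Kuranishi spaces with corners in \cite{FOOO}. Pardon \cite{P1,P2} replaced perturbations by homological algebra, which allows the charts to be topological manifolds. Building on Pardon's work and on \cite{AB}, Abouzaid \cite{A} formulated and proved a single existence theorem for counts which respect all boundaries, products and permutations of factors. We know of no other proof of this theorem; the later constructions in \cite{R,BX}, for instance, use smooth global charts on particular moduli spaces. The aim of this paper is to prove it using only standard facts about singular homology.

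\subsection{Theories of virtual counts}

Let $\Bbbk$ be a field of characteristic $0$, and let $\widetilde{\Kur}^{\Bbbk}$ be the symmetric monoidal category of oriented Kuranishi presentations with factorised strata, which we recall in Section \ref{sec:pres}. The stratum complex $C^*_{st}(\bX)$ is the sum of the orientation lines $\ro_{\partial^P\bX}$ of the non-empty faces of $\bX$, with the differential that sends a face to its oriented boundary.

\begin{defin}[{\cite[Definitions 1.5 and 1.7]{A}}]
A \emph{symmetric theory of virtual counts} is a monoidal natural transformation $\cV\co C^*_{st}\Rightarrow\Bbbk$ of symmetric monoidal functors from $\widetilde{\Kur}^{\Bbbk}$ to complexes. It has the \emph{standard normalisation} if its value on the canonical generator of every presentation of the orbifold point $\pt/\Gamma$ is $1/|\Gamma|$.
\end{defin}

\begin{thm}[{\cite[Theorem 1.9]{A}}]\label{thm:main}
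Over every field of characteristic $0$, there is a symmetric theory of virtual counts with the standard normalisation.
\end{thm}

\begin{rem}
As in \cite{A}, the charts are topological and have generalised corners, their groups are compact Lie groups, and the categories which index them are arbitrary. The definition of a presentation includes a contractibility condition, which we read as applying to each face. Remark \ref{rem:reading} shows that the theorem would be false if this condition ignored the faces. We do not treat the two variants over general rings which are also proved in \cite{A}.
\end{rem}

\subsection{Outline of the proof}

The natural virtual chains of a chart $(X,V,\fs)$ are the chains of the pair $(X,X\setminus\fs^{-1}(0))$, shifted by the rank of $V$. They are not functorial, because morphisms change this rank. In \cite{A}, functoriality is restored up to coherent homotopy, using multi-cubical chains on towers of homotopy normal bundles, and multiplicativity is obtained through Kan extensions over categories of simplices. Together with Pardon's theory of homotopy sheaves, this yields a zig-zag of monoidal functors, which is then rectified.

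We avoid these constructions by making the shift independent of the chart. There are three steps.
\begin{enumerate}
\item We consider triples $(x,T,e)$ with $T\co\bC^n\to V_x$ linear and $\fs(x)=Te$. A morphism of charts acts on triples by composition with $T$, and does not change $e$. The chains on a space of regular triples, relative to $\{e\neq0\}$, therefore give a symmetric monoidal functor $C$. An explicit formula in $e$ defines a monoidal transformation $\epsilon\co C\Rightarrow\Bbbk$.
\item The regular maps $T$ at a given zero form a highly connected space when $n$ is large. So $C$ has the local homology of a manifold of the virtual dimension, and the Mayer--Vietoris construction of fundamental classes applies.
\item We choose fundamental chains in $C$ by induction, and apply $\epsilon$.
\end{enumerate}

Several ingredients have antecedents. The use of relative singular chains, of homotopy colimits over charts, and of localisation to compact sets is due to Pardon \cite{P1}. The inductive choice of chains follows \cite{P2} and \cite[Section 2.7]{A}. The closest precursor of our triples is Pardon's deformation to the normal cone \cite[Section 4]{P1}, in which the components of $\fs(x)$ are set equal to scalar multiples of auxiliary vectors. Related ideas are the continuous families of perturbations of \cite{FOOO} and McDuff's model with a single obstruction space \cite{M}. For surjective $T$, the triples give a familiar model of the Thom spectrum of $-V$. Our passage to large $n$ is borrowed from symmetric spectra \cite{HSS}, and resembles the relations in Joyce's M-homology \cite{J}. What we add is that admitting suitable non-surjective $T$ makes this model strictly functorial.

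\section{Kuranishi presentations}\label{sec:pres}

This section recalls the definitions of \cite[Section 2]{A} in the form in which we use them. Chains have coefficients in $\Bbbk$ and are graded homologically, so that our degree $j$ is degree $-j$ in \cite{A}. Signs follow the Koszul rule. Manifolds are paracompact, and products of spaces are compactly generated.

\subsection{Kuranishi charts}

In a \emph{chart} $\bX=(G,\cQ,X,V,\fs)$, a compact Lie group $G$ acts with finite stabilisers on a topological manifold $X$ with generalised corners, and $\fs$ is an equivariant section of a real $G$-vector bundle $V$. The category $\cQ$, whose initial object we call $0$, indexes the faces $\partial^QX$. Each face is a manifold whose boundary is assembled from deeper faces, and the interiors of the faces partition $X$. Locally, and compatibly with faces, $X$ is the product of a locally linear $G$-manifold with a neighbourhood of a vertex in a cell on which $G$ acts trivially.

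We write $Z=\fs^{-1}(0)$, and call $Z/G$ the \emph{footprint}. The \emph{dimension} of the chart is $d=\dim X-\dim G-\rank V$. Each face underlies a chart $\partial^Q\bX$.

A \emph{slice} at a point $x$ with stabiliser $\Gamma$ is a $\Gamma$-invariant subspace $S\ni x$ such that $G\times_\Gamma S\to X$ is an open embedding. Sliding along orbits identifies the germs of any two slices at $x$, together with the restrictions of $V$ and $\fs$. Thus $X/G$ is a possibly ineffective orbifold with corners, uniformised by slices.

Every morphism of charts is a morphism \emph{of codimension $0$} to a face, followed by the map from this face. A morphism $f\co\bX_1\to\bX_2$ of codimension $0$ consists of compatible maps of groups, spaces and bundles. In terms of slices, the conditions imposed on it in \cite[Section 2.2]{A} give:
\begin{equation}\label{eq:morphism}
\parbox{30em}{a small slice $S$ at $x$ extends to a slice at $f(x)$, with the same group $\Gamma$, which is a neighbourhood of $S\times0$ in $S\times W$ for a representation $W$. On it, the strata are products, $V_2=V_1\oplus W$, and $\fs_2=\fs_1\times\id_W$.}
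\end{equation}
In particular, $f$ restricts to morphisms of codimension $0$ between faces.

\subsection{Kuranishi presentations}

A \emph{presentation} $\bX$ is a functor $\alpha\mapsto\bX_\alpha$ from a small category $A$ to charts whose stratifying categories $\cQ_\alpha$ map compatibly to a fixed $\cQ$. The colimit of the footprints is a stratified space $\cM$ whose faces $\partial^P\cM$ are compact and Hausdorff, with only finitely many non-empty. Some of the charts may describe only a face of $\cM$.

For $P\in\cQ$, let $A_P$ be the category of pairs $(\alpha,Q)$ with $Q\in\cQ_\alpha$ lying over $P$. The charts $\partial^Q\bX_\alpha$ form a diagram on $A_P$ whose morphisms have codimension $0$. The covering condition is:
\begin{equation}\label{eq:nerve}
\parbox{30em}{for each $P$, the footprints of this diagram are open stratified subspaces of $\partial^P\cM$, and for each $u\in\partial^P\cM$ the full subcategory $A_{P,u}$ of charts containing $u$ has contractible nerve.}
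\end{equation}
A map of presentations is given by a functor of indexing categories and a natural transformation of diagrams, which identify $\cM_1$ with a face of $\cM_2$. The product of two presentations is indexed by $A_1\times A_2$.

\begin{rem}\label{rem:reading}
The nerve condition in \cite[Definition 2.10]{A} is stated for a point of $\cM$, without mention of faces. However, Section 1.1 of that paper explains that a presentation should supply compatible atlases on all strata, and its Section 4.3 computes with the faces of the charts. Condition \eqref{eq:nerve} is how we make this precise.

Some such reading is forced. Let $s\co\bR\to\bR$ be continuous and non-decreasing with zero set $[-1,1]$, and put $U_-=(-\infty,\frac12)$ and $U_+=(-\frac12,\infty)$. Consider
\[
U_-\times[0,\infty)\leftarrow U_-\leftarrow U_-\cap U_+\to U_+\to U_+\times[0,\infty),
\]
with section $s$ on the three middle charts and $s(x)\pm t$ on $U_\pm\times[0,\infty)$. All footprints are open in $\cM=[-1,1]$, and the charts containing any given point have contractible nerve. If this were a presentation, its only boundary face, given by the middle charts, would have count $0$. But $(1-\tau)s(x)+\tau x$ gives a cobordism from this face to one transverse point, contradicting the normalisation. Condition \eqref{eq:nerve} excludes the example because $A_0$ is disconnected.
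\end{rem}

Components of different dimensions never interact: all our complexes are direct sums over the dimension, and all maps and choices will respect this decomposition. We therefore write as though $\bX$ had pure dimension $d$, so that the charts indexed by $A_P$ have dimension $d-\codim P$.

\subsection{Orientations}

At a zero $x$ with slice $S$ we have the $\Bbbk$-line $\ro_x=\ori(S)_x\otimes\ori(V_x)^{-1}$, placed in degree $d$. The invariant sections of this local system form a sheaf on $Z/G$, with stalk $\ro_u=\ro_x^\Gamma$ at $u=[x]$. Morphisms of codimension $0$ identify these sheaves, by cancelling $W$ in \eqref{eq:morphism}. Since each $A_{P,u}$ is simply connected, they glue to a sheaf on $\partial^P\cM$. We write $O_P(\bX)$ for its graded space of sections, and $O(\bX)$ for $O_0(\bX)$.

The boundary orientation gives maps $\partial_P\co O(\bX)\to O_P(\bX)$ when $\codim P=1$. The K\"unneth formula for sheaves on compact Hausdorff spaces gives
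\begin{equation}\label{eq:kunneth}
O(\bX)\otimes O(\bY)\cong O(\bX\times\bY).
\end{equation}
An orientation in the sense of \cite[Section 2.4]{A} provides maps
\begin{equation}\label{eq:orientation}
\ro_{\partial^P\bX}\to O_P(\bX),
\end{equation}
compatible with boundaries, morphisms and products. If the orientation lines are graded modulo an even integer, we reduce our gradings when applying \eqref{eq:orientation}.

\subsection{Presentations with factorised strata}

An object $\tX$ of $\widetilde{\Kur}$ assigns to each $P\in\cQ$ a finite list $L(P)$ of presentations, whose product $\bX(P)$ is stratified by the undercategory of $P$. To an arrow $P\to P'$ it assigns a partition of $L(P')$ into blocks indexed by the entries of $L(P)$, and a map from the product of each block to the corresponding entry. These data are compatible with composition. The underlying presentation is $\bX=\bX(0)$. Restriction to the undercategory of $P$ defines an object $\partial^P\tX$, and the structure map $i_P\co\bX(P)\to\bX$ identifies $O(\bX(P))$ with $O_P(\bX)$.

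The product concatenates lists. An isomorphism is an identification of all the data which only relabels $\cQ$ and reorders the lists. A morphism $\tX\to\tY$ is an isomorphism of $\tX$ with some $\partial^P\tY$. An object of $\widetilde{\Kur}^{\Bbbk}$ is an object of $\widetilde{\Kur}$ with an orientation of its underlying presentation.

\begin{lem}\label{lem:factor}
Every object of $\widetilde{\Kur}$ is canonically the product of a finite unordered family of indecomposable objects. This decomposition is compatible with isomorphisms and products.
\end{lem}
\begin{proof}
If $L(0)$ has $m$ entries, then $\cQ=\cQ_1\times\dots\times\cQ_m$, and each $L(P)$ is divided into blocks $L_1(P),\dots,L_m(P)$. Form a graph on $\{1,\dots,m\}$ by joining $i\neq j$ whenever some arrow which is the identity outside $\cQ_j$ acts on $L_i$ by something other than a reordering. This graph is preserved by isomorphisms, and the graph of a product is the disjoint union of the graphs of the factors.

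For a component $I$ of the graph, define $\tX_I$ by keeping the blocks indexed by $I$ and setting the other coordinates of $P$ equal to $0$. The arrows from $0$ in these other coordinates act on the retained blocks by reorderings. They therefore give an isomorphism $\tX\cong\prod_I\tX_I$. The graph of $\tX_I$ is then $I$, so this object is indecomposable.
\end{proof}

\section{Virtual chains for charts}

\subsection{The space of regular triples}

A \emph{triple} of size $n$ in a chart $\bX$ consists of a point $x\in X$, a real linear map $T\co\bC^n\to V_x$, and a vector $e\in\bC^n$, such that
\begin{equation}
\fs(x)=Te.
\end{equation}
The group $G$ acts on triples, fixing $e$, and the symmetric group $\Sigma_n$ acts through $\bC^n$. We use $\bC$ rather than $\bR$ only to avoid signs. A morphism $f$ of charts sends $(x,T,e)$ to $(f(x),f\circ T,e)$. Triples in two charts have a product $((x_1,x_2),T_1\oplus T_2,(e_1,e_2))$.

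\begin{defin}
A \emph{splitting} of a slice $S$ is an equivariant identification of $S$ with an open subset of $S'\times W$, and of $V|S$ with the trivial bundle $V'\oplus W$, under which
\[
\fs(y,w)=(\fs'(y),w).
\]
Here $V'$ and $W$ are representations of $\Gamma$, and $S'$ is a locally linear $\Gamma$-manifold with generalised corners which induces the stratification of $S$.

A triple is \emph{regular} if $x$ lies in a slice with a splitting for which the component $T'\co\bC^n\to V'$ of $T$ is surjective. We write $R_n(\bX)$ for the space of $G$-orbits of regular triples.
\end{defin}

Regularity is an open condition. Taking $W=0$ shows that it holds whenever $T$ is surjective.

\begin{lem}\label{lem:regular}
The space $R_n(\bX)$ is an orbifold with generalised corners, whose faces are open subsets of the spaces $R_n(\partial^Q\bX)$. Products and morphisms of codimension $0$ preserve regularity.
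\end{lem}
\begin{proof}
In a splitting, write $T=(T',T'')$, so that the equations are $\fs'(y)=T'e$ and $w=T''e$. Near a regular triple $(x_0,T_0,e_0)$, put $E=\ker T'_0$. Given $y$, $T$, and the orthogonal projection of $e$ to $E$, the first equation has a unique solution $e$, and the second then determines $w$. This identifies the nearby triples over the slice with an open subset of
\begin{equation}\label{eq:model}
S'\times E\times\Hom_{\bR}(\bC^n,V'\oplus W),
\end{equation}
equivariantly for the stabiliser of the triple. The remaining statements hold because splittings restrict to faces, can be multiplied, and extend along morphisms by \eqref{eq:morphism}. In the last case $W$ is enlarged and $T'$ is unchanged.
\end{proof}

A splitting of a face need not extend to $X$, so a map from a face need not preserve regularity. We therefore attach the regular triples of all faces. Let $Y_n(\bX)$ be the image of $\coprod_QR_n(\partial^Q\bX)$ in the set of orbits of triples of $\bX$, with the \emph{quotient} topology. By Lemma \ref{lem:regular}, $Y_n$ is a functor on all charts. Since products of quotient maps of compactly generated spaces are quotient maps \cite{S}, the products
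\begin{equation}\label{eq:product}
Y_m(\bX)\times Y_n(\bY)\to Y_{m+n}(\bX\times\bY)
\end{equation}
are continuous.

Let $Y_n^k\subset Y_n$ be the closed subset lying over strata of codimension at least $k$. Then
\begin{equation}\label{eq:attach}
\parbox{30em}{$Y_n^k$ is obtained from $Y_n^{k+1}$ by attaching the orbifolds $R_n(\partial^Q\bX)$ with $\codim Q=k$ along their boundaries.}
\end{equation}
This is true of the underlying sets by Lemma \ref{lem:regular}. The topologies agree because, when $\codim Q<k$, the part of $R_n(\partial^Q\bX)$ over $Y^k_n$ is a locally finite union of closed images of its faces of total codimension $k$, and these faces lie in the attached orbifolds.

\subsection{Virtual chains and the evaluation map}

Let $D_n\subset C_*(Y_n)$ be spanned by the singular simplices on which one of the $2n$ real coordinates of $e$ is nowhere zero, and take coinvariants:
\[
C^{(n)}_*(\bX)=\big(C_{*+2n}(Y_n(\bX))/D_n\big)_{\Sigma_n}.
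\]
The Eilenberg--Zilber shuffle map and \eqref{eq:product} give products $C^{(m)}(\bX)\otimes C^{(n)}(\bY)\to C^{(m+n)}(\bX\times\bY)$. They are natural, associative and unital. They are also commutative, because the two orders of multiplication differ by an element of $\Sigma_{m+n}$.

For the unit chart we have $Y_n(\pt)=\bC^n$. Let $\iota\in C^{(1)}_0(\pt)$ be the cycle given by the shuffle product of two copies of the interval $[-1,1]$.

\begin{defin}
The \emph{virtual chains} of a chart are
\[
C(\bX)=\colim\big(C^{(0)}(\bX)\xrightarrow{\times\iota}C^{(1)}(\bX)\xrightarrow{\times\iota}\cdots\big).
\]
\end{defin}

\begin{prop}\label{prop:evaluation}
The functor $C$ is lax symmetric monoidal, and there is a monoidal natural transformation $\epsilon\co C\Rightarrow\Bbbk$.
\end{prop}
\begin{proof}
The products pass to the colimit because they are associative and commutative. Let $h\co\bR^{2n}\to\{0,1\}^{2n}$ replace each positive coordinate by $1$ and each other coordinate by $0$. For a simplex $\sigma\co\Delta^p\to Y_n$, let $\ell_\sigma\co\Delta^p\to[0,1]^{2n}$ be the affine map which agrees with $h\circ e\circ\sigma$ on vertices. Put
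\begin{equation}
\epsilon(\sigma)=\int_{\Delta^p}\ell_\sigma^*(dt_1\wedge\dots\wedge dt_{2n}).
\end{equation}
This is zero unless $p=2n$, in which case it is an integer determinant divided by $(2n)!$.

Stokes's theorem shows that $\epsilon$ vanishes on boundaries. It vanishes on $D_n$, since a coordinate which is nowhere zero on a simplex has constant sign. It is $\Sigma_n$-invariant, and it is natural because morphisms preserve $e$. The affine maps associated to the shuffle simplices of $\sigma\times\sigma'$ are the restrictions of $\ell_\sigma\times\ell_{\sigma'}$, so Fubini's theorem gives $\epsilon(\sigma\times\sigma')=\epsilon(\sigma)\epsilon(\sigma')$. Finally $\epsilon(\iota)=1$, so $\epsilon$ descends to the colimit.
\end{proof}

\subsection{Virtual chains with support}

For a closed subset $B$ of a manifold or orbifold $M$, we write $C_*(M,\partial M|B)$ for the quotient of $C_*(M)$ by $C_*(\partial M)+C_*(M\setminus B)$.

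Given a closed set $K\subset Z/G$, let $K_n$ be the set of orbits of triples with $e=0$ and $[x]\in K$. We define two complexes by applying the same shift, coinvariants and colimit as above:
\begin{align*}
C(\bX|K)&\quad\text{from}\quad C_*(Y_n,Y_n\setminus K_n),\\
\oC(\bX|K)&\quad\text{from}\quad C_*(R_n,\partial R_n|K_n\cap R_n).
\end{align*}
All three operations are exact, since $\Bbbk$ has characteristic $0$. The subspaces $Y_n^k$ define decreasing filtrations $F^k$ of $C(\bX)$ and $C(\bX|K)$. By subdivision of simplices, $C(\bX)\to C(\bX|Z/G)$ is a quasi-isomorphism on each $F^k$.

The boundary of $R_n$, or of any open subset of it, is locally collared and hence collared \cite{Brown}. Excision and \eqref{eq:attach} therefore give natural quasi-isomorphisms
\begin{equation}\label{eq:graded}
\bigoplus_{\codim Q=k}\oC(\partial^Q\bX|K)\to\gr^kC(\bX|K),
\end{equation}
where $K$ also denotes its inverse images in the faces.

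We now compute $\oC$ at a point $u=[x]$ of the footprint, with stabiliser $\Gamma$. Choose a regular triple $(x,T,0)$ and a splitting which shows it to be regular. Holding $T$ fixed in \eqref{eq:model}, we obtain a neighbourhood $N$ of this triple in $S'\times E$, which we call a \emph{transversal}. It is a manifold with corners of dimension $d+2n$. Since $E$ is the kernel of a surjection $\bC^n\to V'$, its orientation line is
\[
\ori(S')\otimes\ori(V')^{-1}=\ro_x.
\]
Each $\theta\in\ro_x$ thus gives a local orientation class $[N,\theta]\in H_{d+2n}(N,\partial N|\pt)$, which we push forward along $N\to R_n$.

\begin{lem}\label{lem:local}
The class $\mu_u(\theta)=[N,\theta]/|\Gamma|$ in $H_d\oC(\bX|u)$ is independent of $n$ and of the transversal. The map $\mu_u\co\ro_u\to H_*\oC(\bX|u)$ is an isomorphism.
\end{lem}
\begin{proof}
Let $r=\dim V_x$; we may assume that $2n>r$. Fix a slice $S$ at $x$, and let $M$ be the manifold of regular triples over $S$. Let $B\subset M$ be the closed subset of triples of the form $(x,T,0)$. In characteristic $0$, the homology of a quotient by a locally linear action of a finite group is given by coinvariants (see \cite[Chapter III]{Bredon}). By excision, the homology at stage $n$ is therefore the space of $(\Gamma\times\Sigma_n)$-coinvariants of $H_{*+2n}(M,\partial M|B)$.

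The set $B$ is open in $\Hom_\bR(\bC^n,V_x)$ and contains all surjections. The other maps form a finite union of submanifolds of codimension greater than $2n-r$. By general position, $B$ has the homology of a point in degrees less than $2n-r$.

By \eqref{eq:model}, $M$ is locally the product of $B$ with a transversal. We claim that the resulting identification of the coorientation line of $B$ with $\ro_x$ is independent of the splitting. By density, it suffices to check this where $T$ is surjective. There $M$ is an affine bundle with fibre $\ker T$ over the bundle of surjections $\bC^n\to V$ on $S$, so the coorientation line is intrinsically $\ori(S)\otimes\ori(\ker T)=\ro_x$. The exact sequence $0\to\ker T\to E\to W\to0$ shows that every splitting gives this identification.

We next use Poincar\'e duality: for a closed subset $B$ of an $m$-manifold $M$ without boundary which is oriented along $B$, we have $H_j(M,M\setminus B)\cong\check H^{m-j}_c(B)$ \cite[Section VIII.7]{D}. Combined with duality on the manifold $B$, this gives the Thom isomorphism
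\[
H_{j+d+2n}(M,\partial M|B)\cong H_j(B)\otimes\ro_x,
\]
which takes each $[N,\theta]$ to $[\pt]\otimes\theta$. When $x$ is a boundary point we apply duality in $\partial M$ instead; this is legitimate because a collar then shows that $H_*(M,M\setminus B)=0$.

Thus $[N,\theta]$ is independent of the transversal. The groups $\Gamma$ and $\Sigma_n$ permute transversals, and $\Sigma_n$ preserves their orientations. Hence, in degrees less than $d+2n-r$, the homology at stage $n$ consists of $(\ro_x)_\Gamma\cong\ro_u$ in degree $d$. Multiplication by $\iota$ takes $[N,\theta]$ to the class of the transversal $N\times\bC$. The result follows on letting $n$ tend to infinity.
\end{proof}

\begin{lem}\label{lem:properties}
The classes $\mu_u$ have the following properties.
\begin{enumerate}
\item They are preserved by products and by morphisms of codimension $0$.
\item Under \eqref{eq:graded}, the connecting map from $H_d\gr^0C(\bX|u)$ to $H_{d-1}\gr^1C(\bX|u)$ sends $\mu_u(\theta)$ to $\sum\mu_{u'}(\partial_Q\theta)$. The sum is over faces $Q$ of codimension $1$ and points $u'$ over $u$ in their footprints.
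\item If $\theta$ is a section near $u$, there are a compact neighbourhood $K$ of $u$ and a class in $H_d\oC(\bX|K)$ which restricts to $\mu_v(\theta)$ at every $v\in K$.
\end{enumerate}
\end{lem}
\begin{proof}
A product of transversals is a transversal, and stabilisers multiply. By \eqref{eq:morphism}, a morphism takes a small transversal homeomorphically to a transversal, preserving the orientation and the stabiliser. This proves (1).

The facets of $N$ through its base point are transversals at the points $u'$, all of which have stabiliser $\Gamma$. Modulo strata of codimension $2$, the boundary of the orientation class of $N$ is the sum of their orientation classes. This proves (2).

For (3), take a splitting with $W=0$ of a slice $S$ at $x$, and a fixed surjection $T$. Then $N=\{(y,e):\fs(y)=Te\}\cong S\times\ker T$ is a transversal at every zero in $S$. For small $K$, the section $\theta$ gives an orientation class of $N$ along the compact inverse image of $K$. Push it forward and divide by $|\Gamma|$. A point $v\in K$ with stabiliser $\Gamma_v$ has $|\Gamma|/|\Gamma_v|$ inverse images, each contributing $|\Gamma_v|\,\mu_v(\theta)/|\Gamma|$.
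\end{proof}

\section{Virtual counts for Kuranishi presentations}

\subsection{Virtual chains of presentations}

We extend $C$ to presentations by the usual formula for the homotopy colimit:
\begin{equation}\label{eq:hocolim}
C(\bX)=\bigoplus_{p\geq0}\ \bigoplus_{\alpha_0\to\dots\to\alpha_p}C(\bX_{\alpha_0})[p].
\end{equation}
This is the total complex of a simplicial chain complex, and is functorial for maps of presentations. The products of Proposition \ref{prop:evaluation}, combined with the shuffle map in the simplicial direction, make it lax symmetric monoidal. Extending $\epsilon$ by zero on the summands with $p>0$ gives a monoidal natural transformation to $\Bbbk$.

The construction \eqref{eq:hocolim} is exact and commutes with direct limits. Its filtration by $p$ is exhaustive and bounded below, so it gives a convergent spectral sequence with $E^2_{pq}=H_p(A;H_qC)$. In particular, the construction preserves quasi-isomorphisms.

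We define $C(\bX|K)$ in the same way for compact $K\subset\cM$, and define $F^k$ by measuring codimension in $\cQ$. For compact $K\subset\partial^P\cM$, let $\oC_P(\bX|K)$ be the homotopy colimit over $A_P$ of the complexes $\oC(\partial^Q\bX_\alpha|K)$. We omit $K$ when it is the whole face. Then \eqref{eq:graded} yields an identification
\begin{equation}\label{eq:graded-global}
H_*\gr^kC(\bX)\cong\bigoplus_{\codim P=k}H_*\oC_P(\bX),
\end{equation}
and likewise with supports.

\subsection{Fundamental classes}

The proof of the next result adapts two classical arguments, those of \cite[Proposition 2B.1 and Lemma 3.27]{H}.

\begin{prop}\label{prop:class}
Let $d_P=d-\codim P$. The homology of $\oC_P(\bX)$ vanishes in degrees greater than $d_P$. For each $\theta\in O_P(\bX)$, there is a unique class $[\theta]\in H_{d_P}\oC_P(\bX)$ which restricts to $\mu_u(\theta)$ at every $u\in\partial^P\cM$.
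\end{prop}
\begin{proof}
Write $h_j(K)=H_j\oC_P(\bX|K)$. We have $h_*(\emptyset)=0$, and exact sequences
\[
h_{j+1}(K\cap K')\to h_j(K\cup K')\to h_j(K)\oplus h_j(K')\to h_j(K\cap K').
\]
Moreover $h_*(\bigcap K_i)=\colim h_*(K_i)$ for a decreasing sequence of compact sets. Indeed, these properties hold for the singular chains of $R_n$ and $\partial R_n$, and all our subsequent operations are exact and commute with direct limits.

When $K=\{u\}$, only the charts in $A_{P,u}$ contribute. By Lemmas \ref{lem:local} and \ref{lem:properties}(1), their homology is the constant functor $\ro_u$. Since the nerve of $A_{P,u}$ is contractible, the spectral sequence shows that $h_*(u)=\ro_u$, in degree $d_P$. In particular, $\mu_u(\theta)$ is independent of the chart used to define it.

We claim that, for $j\geq d_P$, a class in $h_j(K)$ which vanishes at every point of $K$ is zero. This gives both vanishing and uniqueness. Quotients of representations of finite groups embed in Euclidean spaces by invariant polynomials. So $\partial^P\cM$ embeds locally in Euclidean space, and hence globally by compactness.

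We prove the claim by induction on the dimension of an affine subspace containing $K$, the case of a point being trivial. The inductive hypothesis shows that $h_{j+1}$ vanishes on the intersection of $K$ with any hyperplane of this subspace. By exactness, a non-zero class in $h_j(K)$ remains non-zero on one of the two closed pieces into which the hyperplane cuts $K$. Repeated cutting gives compact sets which shrink to a point $u$, on each of which the class is non-zero. It is then non-zero in their direct limit $h_j(u)$, proving the claim.

For existence, cover $\partial^P\cM$ by finitely many of the compact sets in Lemma \ref{lem:properties}(3). The claim shows that the classes given there agree on intersections, so the exact sequence lets us glue them one at a time.
\end{proof}

\begin{cor}\label{cor:class}
With the identification \eqref{eq:graded-global}:
\begin{enumerate}
\item The classes $[\theta]$ are preserved by products and by maps of presentations.
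\item For $\theta\in O(\bX)$, the connecting map $H_d\gr^0C(\bX)\to H_{d-1}\gr^1C(\bX)$ sends $[\theta]$ to $\sum_{\codim P=1}[\partial_P\theta]$.
\item The map $H_{d-1}F^1C(\bX)\to H_{d-1}\gr^1C(\bX)$ is injective.
\end{enumerate}
\end{cor}
\begin{proof}
By uniqueness, (1) and (2) can be checked after restriction to points, where they follow from Lemma \ref{lem:properties}. If $k$ exceeds the codimension of every non-empty face of $\cM$, then $e$ has no zeros over strata of codimension at least $k$, so $F^kC(\bX)$ is acyclic. For $k\geq2$, Proposition \ref{prop:class} gives $H_{d-1}\gr^kC(\bX)=0$. Hence $H_{d-1}F^2C(\bX)=0$, which implies (3).
\end{proof}

\subsection{Fundamental chains and virtual counts}

\begin{prop}\label{prop:chains}
There are linear maps $c_{\tX}\co O(\bX)\to C(\bX)$ of degree $0$, one for each object of $\widetilde{\Kur}$, with the following properties.
\begin{enumerate}
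\item They commute with isomorphisms.
\item They preserve the unit, and $c_{\tX\times\tY}(\theta\otimes\theta')=c_{\tX}(\theta)\times c_{\tY}(\theta')$.
\item $\partial c_{\tX}(\theta)=\sum_{\codim P=1}(i_P)_*\,c_{\partial^P\tX}(\partial_P\theta)$.
\item The image of $c_{\tX}(\theta)$ in $\gr^0C(\bX)$ represents $[\theta]$.
\end{enumerate}
\end{prop}
\begin{proof}
If $\cM$ is empty, then $O(\bX)=0$ and there is nothing to choose. Otherwise, call the largest codimension of a non-empty face the \emph{depth}. Depth adds under products and decreases on passing to a proper face.

Once $c$ is given on indecomposable objects up to some depth, Lemma \ref{lem:factor} and \eqref{eq:kunneth} extend it uniquely to their products so that (2) holds. For this extension, (1) follows from the symmetry of the product on $C$, (3) from the Leibniz rule, and (4) from Corollary \ref{cor:class}(1). By induction, it thus suffices to treat an indecomposable object $\tX$, assuming that $c$ is given on all objects of smaller depth.

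Let $\theta\in O(\bX)$, and let $b\in F^1C_{d-1}(\bX)$ be the right hand side of (3). Each face of codimension $2$ occurs twice in $\partial b$, with opposite orientations, so $b$ is a cycle. Choose $a\in C_d(\bX)$ whose image in $\gr^0C(\bX)$ represents $[\theta]$. By (4) for the faces and Corollary \ref{cor:class}(1) and (2), both $b$ and $\partial a$ represent $\sum[\partial_P\theta]$ in $\gr^1C(\bX)$. Corollary \ref{cor:class}(3) then gives $a'\in F^1C_d(\bX)$ with
\[
b-\partial a=\partial a'.
\]
The chain $a+a'$ satisfies (3) and (4). We make this choice on a basis of $O(\bX)$ and extend linearly.

The automorphisms of $\tX$ act on $\bX$ through a finite group of permutations of factors. Conditions (3) and (4) are affine and invariant under this group, so we may average $c_{\tX}$ to make it equivariant. We do this for one object in each isomorphism class, and transport the result to the others. This achieves (1).
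\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define $\cV$ on the summand of $C^*_{st}(\bX)$ indexed by $P$ to be the composite
\[
\ro_{\partial^P\bX}\longrightarrow O_P(\bX)=O(\bX(P))\xrightarrow{\ c_{\partial^P\tX}\ }C(\bX(P))\xrightarrow{\ \epsilon\ }\Bbbk,
\]
where the first map is \eqref{eq:orientation}. Since $\epsilon$ is a natural chain map, Proposition \ref{prop:chains}(3) shows that $\cV$ is a chain map. A morphism identifies each face of its source with a face of its target, so $\cV$ is natural by Proposition \ref{prop:chains}(1). It is monoidal by Proposition \ref{prop:chains}(2), because $\epsilon$ is monoidal.

Finally, suppose that $d=0$, that all proper faces are empty, and that $\cM$ is a single point $u$ with stabiliser $\Gamma$. Then $F^1C(\bX)$ is acyclic, and $c_{\tX}(\theta)$ represents $[N,\theta]/|\Gamma|$ for any transversal $N$. The cocycle $\epsilon$ is pulled back by $e$ from the generator of $H^{2n}(\bC^n,\bC^n\setminus0)$. Its value on $[N,\theta]$ is therefore the local degree of $e\co N\to\bC^n$. For the transversal $N\cong S\times\ker T$ in the proof of Lemma \ref{lem:properties}(3), this map is $\fs\times\id$. Hence
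\[
\cV(\theta)=\frac{\deg_\theta(\fs|S)}{|\Gamma|}.
\]
For a presentation of $\pt/\Gamma$ with its canonical generator, the degree is $1$.
\end{proof}

\end{document}
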